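\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\HHH}{\mathsf{H}}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Bounded complexes of free modules and free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a bounded complex of graded free modules, of total rank $\beta$,
over a rational polynomial ring in $r$ variables, and suppose that its homology
is nonzero and of finite length. We use $F$ to construct free actions of tori
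and of elementary abelian $p$-groups. If $\beta<2^{r/2}$, these actions violate
Halperin's toral rank conjecture, and Carlsson's conjecture at almost all
primes. If $F$ has a single generator of least weight, their total Betti
numbers grow with the rank of the group at an exponential rate arbitrarily
close to $\beta^{2/r}$, or more slowly. A consequence is that the toral rank
conjecture implies an exponential lower bound for complexes that carry no
multiplicative structure at all.
\end{abstract}

\maketitle

\section{Introduction}

A finite group acting on a finite CW-complex gives rise to a bounded complex of
permutation modules, and theorems about such complexes, like that of Benson and
Carlson~\cite{BC}, restrict the possible actions. It is much harder to go in
the other direction, and to produce an action from a complex. The best known
test case concerns free actions. Carlsson~\cite{Carlsson} conjectured that if
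$(\bZ/p)^r$ acts freely on a nonempty finite complex, then the sum of the mod
$p$ Betti numbers is at least $2^r$. Halperin's toral rank
conjecture~\cite{Halperin} predicts the same bound on the rational Betti
numbers, for an almost free action of a torus of rank $r$.

The traditional approach is to discard the space and keep only a finite free
complex over a polynomial ring in $r$ variables. This yields linear bounds, for
which see Allday and Puppe~\cite{AP} and Amann~\cite{Amann}. Walker~\cite{Walker}
obtained the bound $2^r$ for resolutions of modules of finite length, and
VandeBogert~\cite{VdB} has obtained it for all complexes in characteristic two,
thereby settling Carlsson's conjecture for $p=2$. In other characteristics,
Iyengar and Walker~\cite{IW} found complexes of rank less than $2^r$, and
Carlson~\cite{Carlson} extended their construction to arbitrary finite groups.
R\"uping and Stephan~\cite{RS} used cup products to show that the
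Iyengar--Walker complexes over group algebras do not come from spaces. One
might therefore hope to prove the topological conjectures by exploiting
products, even if free complexes in general turn out to be very small.

We show that in characteristic zero this cannot happen. The main result is
Theorem~\ref{thm:main}. Its first part says that any graded complex of rank
less than $2^{r/2}$, with nonzero homology of finite length, can be converted
into a counterexample to the toral rank conjecture, and to Carlsson's
conjecture for all sufficiently large $p$. The second part says that, for a
complex with a single generator of least weight, the asymptotic cost of passing
to a space is at most a squaring of the rank. As an application, either
conjecture implies that a bounded exact complex of sums of line bundles on
$\bP^{r-1}$ in characteristic zero is contractible, as soon as it has fewer
than $2^{r/2}$ summands. We do not settle either conjecture, and we know of no
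complex of rank less than $2^{r/2}$.

The proof starts from the endomorphism algebra of the complex. This fails to
model a space for two reasons: it is not commutative, and it has generators of
negative weight. We repair the first defect on the $n$th tensor power, at the
price of a factor linear in $n$. The method is an adaptation of the obstruction
theory by which Burklund~\cite{Burklund} constructs multiplications on Moore
spectra. For the second defect, we adjoin new variables and cancel the unwanted
generators by square zero extensions. The modules used in these extensions are
made from complexes of negligible rank, such as those of Iyengar and Walker.
Thus their examples serve here as tools for building spaces.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be a polynomial ring over $\bQ$ in finitely many variables, each of
\emph{weight} one. A \emph{complex} over $S$ is a cochain complex of weight
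graded $S$-modules. Maps preserve weights, and signs are governed by the
cohomological degree. An \emph{algebra} is a commutative unital differential
graded $S$-algebra with such a weight grading. No restriction is placed on the
degrees or the weights. Algebras are considered up to quasi-isomorphism, and
pullbacks are homotopy pullbacks. If $A$ is an algebra and $V$ is a
differential graded $A$-module, then $A\oplus V$ denotes the algebra in which
$V^2=0$. For a map of algebras $C\to A\oplus V$, the pullback along the
inclusion of $A$ sits in a fibre sequence of complexes
\begin{equation}\label{eq:fibre}
C\times_{A\oplus V}A\longrightarrow C\longrightarrow V.
\end{equation}

A complex $M$ is \emph{finite} if $\HHH^*(M)$ has finite dimension over $\bQ$.
It is then quasi-isomorphic to a bounded complex of finitely generated free
modules which is minimal, in the sense that the entries of its differential
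have positive weight. We put
\[
\ol M=\bQ\otimes^{\mathbf L}_S M,\qquad \beta(M)=\dim_\bQ\HHH^*(\ol M).
\]
So $\beta(M)$ is the total rank of the minimal complex. If $M'$ is finite over
a second polynomial ring $T$, then the external product
$M\boxtimes M'=M\otimes_\bQ M'$ is finite over $S\otimes_\bQ T$, and
$\beta(M\boxtimes M')=\beta(M)\beta(M')$.

We call a finite complex $M$ \emph{connected} if its minimal complex has one
generator of weight and degree zero, and all other generators have positive
weight. Equivalently, the part of $\HHH^*(M)$ in weights $\le0$ is one copy of
$\bQ$, in weight and degree zero. In this case there are maps $S\to M\to\bQ$
whose composite is the augmentation, the second being obtained by factoring out
the positive weights. If $M$ is an algebra, they are maps of algebras.

For $a\ge1$, let $M^{(a)}$ be the base change of $M$ along the finite flat map
$S\to S$ that raises each variable to its $a$th power, with the weights of the
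generators multiplied by $a$. This operation preserves algebras, finiteness,
connectedness and $\beta$.

\begin{lemma}\label{lem:space}
Let $D$ be a finite connected algebra over $\bQ[x_1,\dots,x_m]$. Then the torus
of rank $m$ acts freely and smoothly on a nonempty compact manifold with
boundary $X$, such that $\dim\HHH^*(X;\bQ)=\beta(D)$. For all but finitely many
primes $p$, we also have $\dim\HHH^*(X;\bF_p)=\beta(D)$.
\end{lemma}

\begin{proof}
Replace $D$ by $D^{(a)}$, and assign the total degree $2w+i$ to the elements of
weight $w$ and degree $i$. This does not alter any signs, and the $x_j$ now
have degree two. If $a$ is large, then $\HHH^*(\ol D)/\bQ$ lies in total
degrees at least three. Hence $\HHH^*(D)$ is finite dimensional, is zero in
negative degrees and in degree one, and is $\bQ$ in degree zero. The usual
inductive construction gives a simply connected Sullivan model of finite type
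for $D$. It is the model of a simply connected finite complex $Y$, by
\cite[\S\S9 and 17]{FHT}, and we may thicken $Y$ to a compact smooth manifold
with boundary.

Choose integral classes on $Y$ which are nonzero multiples of the $x_j$, and
let $X\to Y$ be the principal torus bundle that they define. A model for $X$ is
the Koszul complex $D\otimes\Lambda(y_1,\dots,y_m)$ with $dy_j=x_j$, and this
computes $\ol D$. The last assertion holds because the integral homology of $X$
is finitely generated.
\end{proof}

The following complexes are due to Iyengar and Walker~\cite{IW}. We recall the
construction because we need to know that they are connected.

\begin{lemma}\label{lem:IW}
Over $\bQ[z_1,\dots,z_{2s}]$ there is a finite connected complex $N$ with
$\beta(N)=\binom{2s+2}{s+1}$. In particular, $\beta(N)/2^{2s}\to0$ as
$s\to\infty$.
\end{lemma}

\begin{proof}
Take the Koszul complex on the variables, with exterior generators $y_j$. The
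operator $\omega=\sum_{j=1}^s\partial^2/\partial y_{2j-1}\partial y_{2j}$ is a
chain map from this complex to a shifted copy of itself whose generators have
weights at least two. Let $N$ be the fibre of $\omega$. It is finite and
connected. On $\Lambda(y_1,\dots,y_{2s})$, the operator $\omega$ is the
lowering operator of the Lefschetz action of $\mathfrak{sl}_2$, so it has
maximal rank in each degree. Its kernel and cokernel therefore both have
dimension $\binom{2s}{s}+\binom{2s}{s-1}$, which gives the formula.
\end{proof}

An algebra $C$ will be called \emph{Golod} if $\ol C$ is quasi-isomorphic, as a
$\bQ$-algebra, to $\bQ\oplus V$ for some bigraded vector space $V$.

\begin{lemma}\label{lem:tower}
Let $C$ be a finite Golod algebra over $S$, with $\ol C\simeq\bQ\oplus V$. Use
the natural map $C\to\ol C$ to form $C'=C\times_{\bQ\oplus V}\bQ$. Then $C'$ is
finite and Golod, say $\ol{C'}\simeq\bQ\oplus V'$. If the weights of $V$ are at
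least $w$, then those of $V'$ are at least $w+1$.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{eq:fibre}. Let
$\Lambda=\bQ\otimes^{\mathbf L}_S\bQ$, an exterior algebra on generators of
weight one. Then
\[
\ol{C'}=\ol C\times_{\Lambda\oplus(\Lambda\otimes V)}\Lambda .
\]
The map $\ol C\to\Lambda\otimes V$ kills the identity element, and on $V$ it is
split by the augmentation of $\Lambda$. So $\HHH^*(\ol{C'})/\bQ$ is isomorphic,
up to a shift in degree, to $(\Lambda/\bQ)\otimes V$. This proves the statement
about weights.

By construction, the composite $C'\to C\to\ol C$ factors through $\bQ$. By
adjunction, so does the map of $\bQ$-algebras $\ol{C'}\to\ol C$. It follows
that $\ol{C'}$ is a retract of
\[
\bQ\times_{\ol C}\ol{C'}
\simeq\bQ\times_{\Lambda\oplus(\Lambda\otimes V)}\Lambda
\simeq\bQ\times_{\bQ\oplus(\Lambda\otimes V)}\bQ
\simeq\bQ\oplus U,
\]
where $U=(\Lambda\otimes V)[-1]$. Thus there is a map of algebras
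$\ol{C'}\to\bQ\oplus U$ that is injective on cohomology. Its image has the form
$\bQ\oplus V'$ with $V'\subseteq U$. Composing with a projection of $U$ onto
$V'$ gives the required quasi-isomorphism.
\end{proof}

Finally, we collect what we need about $C_\infty$-algebras. A
$C_\infty$-structure on a complex $B$ consists of $S$-linear maps
$m_k\colon B^{\otimes k}\to B$ of degree $2-k$, for $k\ge2$, which vanish on
signed shuffle products and satisfy
\begin{equation}\label{eq:Ainf}
\partial m_k=o_k,\qquad o_k=\sum_{a+b=k+1}\ \sum_i\pm\, m_a\circ_i m_b .
\end{equation}
Here $\partial$ is the differential of $\Hom_S(B^{\otimes k},B)$. A cocycle
$\iota$ is a \emph{strict unit} if it is an identity for $m_2$, and the $m_k$
with $k\ge3$ vanish whenever one argument is $\iota$. The following facts are
standard.

\begin{enumerate}
\item[(C1)] Suppose that $k\ge3$ and that $m_2,\dots,m_{k-1}$ satisfy all these
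conditions, with strict unit $\iota$. Then $o_k$ is a cocycle, it vanishes on
shuffles, and it vanishes whenever one argument is $\iota$. Moreover, the maps
that vanish on shuffles are the image of an idempotent in the rational group
algebra of the symmetric group.

\item[(C2)] Over $\bQ$, choose a contraction $(i,\pi,h)$ of $B$ onto its
cohomology, with $hi=0$, $\pi h=0$ and $h^2=0$. Then $\HHH^*(B)$ carries an
equivalent $C_\infty$-structure. Its operations are signed sums over planar
rooted trees, with $i$ on the leaves, the $m_k$ at the vertices, $h$ on the
internal edges and $\pi$ at the root~\cite{CG}.

\item[(C3)] The cobar construction on the bar construction replaces a
$C_\infty$-algebra, functorially, by an equivalent commutative differential
graded algebra without unit~\cite[\S11.4]{LV}. For a bounded complex of free
$S$-modules this may be carried out over $S$, and it commutes with base change.
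Indeed, the proof is a filtration by the number of tensor factors, and uses
only the acyclicity of the Koszul complex of the operad over $\bQ$.
\end{enumerate}

\section{The main theorem}\label{sec:main}

For a space $X$, write $b(X)=\dim\HHH^*(X;\bQ)$. By a \emph{free action of
rank} $m$ we mean a free smooth action of the torus of rank $m$ on a nonempty
compact manifold with boundary. Restricting to the elements of order dividing
$p$ gives a finite free $(\bZ/p)^m$-CW-complex, whose total mod $p$ Betti
number is $b(X)$ for almost all $p$.

\begin{theorem}\label{thm:main}
Let $r\ge1$, and let $F$ be a finite complex over $\bQ[x_1,\dots,x_r]$ with
nonzero cohomology.
\begin{enumerate}
\item If $\beta(F)<2^{r/2}$, then for some $m$ there is a free action of rank
$m$ on a manifold $X$ with $b(X)<2^m$.
\item If $F$ is connected, then for every $\varepsilon>0$ there are free
actions of arbitrarily large rank $m$ on manifolds $X$ with
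\[
b(X)\le\bigl(\beta(F)^{2/r}+\varepsilon\bigr)^m .
\]
\end{enumerate}
\end{theorem}

Since $F$ may be shifted in weight and degree, part (2) applies whenever $F$
has just one generator of least weight. The theorem rests on two propositions.
The first provides a commutative algebra, with no control over its weights.

\begin{proposition}\label{prop:comm}
Let $F$ be as in the theorem, put $\beta=\beta(F)$, and let $n\ge1$. Then there
is a finite Golod algebra $C$ over the polynomial ring $S$ in $nr$ variables,
such that
\[
\beta(C)\le(1+n\beta^2)\beta^{2n}.
\]
\end{proposition}

\begin{proof}
We may assume that $F$ is minimal. Divide the variables of $S$ into $n$ sets of
$r$, and let $F_i$ be the complex over $S$ obtained by writing $F$ in the $i$th
set. Tensor products in this proof are over $S$. Put
\[
M_i=\End_S(F_i),\qquad M_i^\circ=M_i/S\cdot\mathrm{id},\qquad
P=M_1\otimes\dots\otimes M_n .
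\]
These are minimal complexes of free modules. The complex $P$ is finite, has
rank $\beta^{2n}$, and is isomorphic to its dual. Let $e\in P$ be its identity
element.\medskip

\noindent
{\bf Step 1: the underlying complex.}\quad
The sequence $0\to S\to M_i\to M_i^\circ\to0$ splits if we forget the
differentials. It also splits, as a sequence of complexes, after tensoring with
$M_i$, because multiplication is a retraction of $M_i\to M_i\otimes M_i$.
Tensor the sequence with the powers of $M_i^\circ$ and splice, to obtain a
resolution
\[
S\to A_i^\bullet,\qquad A_i^j=(M_i^\circ)^{\otimes j}\otimes M_i .
\]
Regard this as a map of complexes in the abelian category of complexes over
$S$. It becomes a homotopy equivalence after tensoring with $M_i$, and also
after forgetting the internal differentials. Hence
$S\to A^\bullet=A_1^\bullet\otimes\dots\otimes A_n^\bullet$ has the same
properties, with $P$ in place of $M_i$. The first two terms are
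\[
A^0=P,\qquad A^1=\bigoplus_{i=1}^nM_i^\circ\otimes P.
\]
Writing $L$ for the cokernel of $A^0\to A^1$, we have an exact sequence
\begin{equation}\label{eq:four}
0\to S\to A^0\to A^1\to L\to0
\end{equation}
which is split as a sequence of modules, and is split as a sequence of
complexes after tensoring with $P$.

Let $B_0$ be the total complex of $A^0\to A^1$, with $A^j$ in \emph{column}
$j$. It is finite, and its rank is at most $(1+n\beta^2)\beta^{2n}$. Enlarge it
to
\[
B=B_0\oplus S\sigma\oplus S\iota,\qquad d\sigma=\iota-e,\quad d\iota=0,
\]
where $\iota$ has degree and column $0$, and $\sigma$ has degree and column
$-1$. The differential of $B$ is $d_0+d_1$, where $d_0$ preserves columns and
$d_1$ raises them by one. As a double complex, $B$ is the direct sum of $B_0$
and the contractible complex spanned by $\sigma$ and $\iota-e$. The quotient
$W=B/S\iota$ is the total complex of $S\to A^0\to A^1$, in columns $-1$, $0$
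and $1$.\medskip

\noindent
{\bf Step 2: a vanishing statement.}\quad
Grade $\Hom_S(W^{\otimes k},B)$ by the amount by which a map raises the column,
and call this amount its \emph{shift}. We claim that if $t\ge2-k$, then a
cocycle whose components have shift at least $t$ is the coboundary of an
element whose components have shift at least $t-1$.

Write the differential as $\partial_0+\partial_1$, and let $E_2$ denote the
result of taking cohomology first for $\partial_0$ and then for $\partial_1$.
Consider first the target $A^j$ in place of $B$, for $j=0$ or $1$. It has the
form $P\otimes Y$, so
\[
\Hom_S(W^{\otimes k},A^j)\cong\Hom_S(W^{\otimes k}\otimes P,Y).
\]
By \eqref{eq:four}, $W\otimes P$ is homotopy equivalent in the column
direction to $L\otimes P$, placed in column $1$. Repeating this, we find that
$W^{\otimes k}\otimes P$ is homotopy equivalent to $L^{\otimes k}\otimes P$,
placed in column $k$. So for this target $E_2$ is concentrated in shift $j-k$.
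The sequence $0\to A^1\to B_0\to A^0\to0$ is split with respect to $d_0$, and
therefore gives a long exact sequence on $E_2$. The contractible summand of $B$
contributes nothing. We conclude that for the target $B$, the term $E_2$
vanishes in all shifts $\ge2-k$.

Now let $z$ be a cocycle whose lowest component $z_u$ has shift $u\ge2-k$. Then
$z_u$ represents a class in $E_2$, so that
$z_u=\partial_1y_{u-1}+\partial_0y_u$ with $\partial_0y_{u-1}=0$. The cocycle
$z-\partial(y_{u-1}+y_u)$ has shift at least $u+1$. Only finitely many shifts
occur, and the claim follows.\medskip

\noindent
{\bf Step 3: the operations.}\quad
We construct a $C_\infty$-structure on $B$ with strict unit $\iota$, in which
$m_k$ has shift at least $2-k$.

Let $\mu$ be the graded commutative product for which $\iota$ is the identity
and any two elements of $B_0\oplus S\sigma$ have product zero. It has shift
zero and is compatible with $d_0$. Thus $\partial\mu$ has shift one. It
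vanishes when either argument is $\iota$, so it is a cocycle in
$\Hom_S(W^{\otimes2},B)$. By Step 2, $\partial\mu=\partial y$ for some $y$ in
this complex of shift at least zero. By averaging, we may take $y$ to be graded
symmetric. Put $m_2=\mu-y$.

Suppose that $k\ge3$ and that $m_2,\dots,m_{k-1}$ have been found. By (C1),
$o_k$ is a cocycle in $\Hom_S(W^{\otimes k},B)$. Each term in \eqref{eq:Ainf}
has shift at least $(2-a)+(2-b)=3-k$. By Step 2, $o_k$ is the coboundary of an
element of shift at least $2-k$. We let $m_k$ be the image of this element
under the idempotent in (C1), which preserves shifts and commutes with
$\partial$.\medskip

\noindent
{\bf Step 4: the Golod property.}\quad
By minimality, $d_0$ is zero on $\ol B$. So \eqref{eq:four} shows that
$\HHH^*(\ol B)=\bQ\iota\oplus V$, where $V$ is a copy of $\bQ\otimes L$ lying
in column $1$. Choose a contraction as in (C2) such that $i$ and $\pi$ have
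shift $0$, the homotopy $h$ has shift $-1$, and $i(\iota)=\iota$. A tree with
$k$ leaves and $v$ vertices, of arities $k_1,\dots,k_v$, contributes an
operation of shift at least
\[
\sum_j(2-k_j)-(v-1)=2-k .
\]
On $k$ arguments from $V$, its value lies in columns $\ge2$, and is therefore
zero. If one of the arguments is $\iota$, then strict unitality and the
equations $hi=0$, $\pi h=0$, $h^2=0$ kill every tree except the one with two
leaves. Thus the transferred structure is that of the commutative algebra
$\bQ\oplus V$.

By (C3), $B$ is equivalent to a commutative algebra $U$ without unit, and
$\ol U\simeq\bQ\oplus V$. Let $c$ be a cocycle representing the identity of the
ring $\HHH^*(U)$. Adjoin a unit to $U$ and then invert $c$, and call the result
$C$. Adjoining the unit gives the cohomology ring $S\times\HHH^*(U)$, and
inverting $c$ removes the first factor. So $C\simeq U\simeq B_0$ as complexes.
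Both operations commute with base change and preserve quasi-isomorphisms, and
so $\ol C\simeq\bQ\oplus V$ as algebras.
\end{proof}

Repeated use of Lemma~\ref{lem:tower} would make $C$ connected, but would
destroy the bound on $\beta(C)$. The second proposition shows that after
tensoring with an algebra $K$, the same work can be done at a cost proportional
to the rank of a complex $N$. The point is that $N$ need not have a
multiplication, and need not be related to $K$.

\begin{proposition}\label{prop:conn}
Let $C$ be a finite Golod algebra over a polynomial ring $S$. There is a
constant $\kappa$, depending only on $C$, with the following property. Let
$T=\bQ[z_1,\dots,z_s]$ with $s\ge0$, let $K$ be a finite connected algebra over
$T$, and let $N$ be a finite connected complex over $T$. Then there is a finite
connected algebra $D$ over $S\otimes_\bQ T$ such that
\[
\beta(D)\le\beta(C)\beta(K)+\kappa\,\beta(N).
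\]
\end{proposition}

\begin{proof}
Starting from $C_0=C$, Lemma~\ref{lem:tower} gives finite Golod algebras $C_i$
with
\[
\ol C_i\simeq\bQ\oplus V_i,\qquad C_{i+1}=C_i\times_{\bQ\oplus V_i}\bQ .
\]
Choose $u\ge0$ so that the weights of $V_0$ are at least $-u$, and put
$\ell=u+1$. Then every $V_i$ and every $\HHH^*(C_i)$ has weights at least $-u$,
and $C_\ell$ is connected. If $S$ has $t$ variables, we set
\[
\kappa=2^t\sum_{i=0}^{\ell-1}\dim V_i .
\]

Next, we interleave copies of $N$ with commutative rings. Take $N$ to be
minimal. We define integers $a_0\ge a_1\ge\dots\ge a_\ell=u+1$ by descending
induction, and write $Q_i=T/(z_1^{a_i},\dots,z_s^{a_i})$. Given $a_{i+1}$, base
change of $T\to N\to\bQ$ gives maps
\[
T\to N^{(a_{i+1})}\to Q_{i+1}.
\]
For large $w$, the elements of weight at least $w$ in the middle term form an
acyclic subcomplex, which maps to zero in $Q_{i+1}$. Let $N_i$ be the quotient
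by this subcomplex. It is finite dimensional, so we may choose
$a_i\ge a_{i+1}$ such that it is a complex of $Q_i$-modules. We now have
$\beta(N_i)=\beta(N)$, and $Q_i$-linear chain maps
\begin{equation}\label{eq:sandwich}
Q_i\to N_i\to Q_{i+1}
\end{equation}
whose composite is the quotient map of rings. Similarly, base change of
$K\to\bQ$ gives a map of algebras $K^{(a_0)}\to Q_0$. All of these maps are
quasi-isomorphisms in weights at most $u$, since this is true of the map from
$T$ to each of the terms.

We construct algebras $D_i$ over $S\otimes_\bQ T$, together with maps of
algebras $f_i\colon D_i\to C_i\boxtimes Q_i$. Let $D_0=C\boxtimes K^{(a_0)}$,
with the evident map $f_0$. Given $f_i$, for $i<\ell$, consider the composite
\[
D_i\xrightarrow{\ f_i\ }C_i\boxtimes Q_i\longrightarrow
Q_i\oplus(V_i\boxtimes Q_i)\longrightarrow Q_i\oplus(V_i\boxtimes N_i),
\]
where the variables of $S$ act as zero on the last two terms. By
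\eqref{eq:sandwich}, it fits into a commutative diagram of algebras
\[
\begin{array}{ccccc}
D_i&\longrightarrow&Q_i\oplus(V_i\boxtimes N_i)&\longleftarrow&Q_i\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
C_i\boxtimes Q_{i+1}&\longrightarrow&Q_{i+1}\oplus(V_i\boxtimes Q_{i+1})
&\longleftarrow&Q_{i+1}.
\end{array}
\]
Define $D_{i+1}$ to be the pullback of the top row. The pullback of the bottom
row is $C_{i+1}\boxtimes Q_{i+1}$, and we let $f_{i+1}$ be the induced map. By
\eqref{eq:fibre}, we obtain a map of fibre sequences
\[
\begin{array}{ccccc}
D_{i+1}&\longrightarrow&D_i&\longrightarrow&V_i\boxtimes N_i\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
C_{i+1}\boxtimes Q_{i+1}&\longrightarrow&C_i\boxtimes Q_{i+1}
&\longrightarrow&V_i\boxtimes Q_{i+1}.
\end{array}
\]
As a complex over $S$, the space $V_i$ has $\beta(V_i)=2^t\dim V_i$. So the top
row shows that $D_{i+1}$ is finite, and that
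\[
\beta(D_{i+1})\le\beta(D_i)+2^t\dim V_i\cdot\beta(N).
\]
Hence $D=D_\ell$ satisfies the stated inequality.

It remains to see that $D$ is connected. If a map is a quasi-isomorphism in
weights at most $u$, then its external product with $C_i$ or with $V_i$ is a
quasi-isomorphism in weights at most zero. In particular $f_0$ is a
quasi-isomorphism in weights at most zero. By induction and the five lemma, so
is every $f_i$. Since $C_\ell\boxtimes Q_\ell$ is connected, so is $D_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\beta=\beta(F)$ and $\lambda=(1+n\beta^2)\beta^{2n}$, where $n$ is to be
chosen. Let $C$ be the algebra of Proposition~\ref{prop:comm}, so that
$\beta(C)\le\lambda$, and let $\kappa$ be its constant from
Proposition~\ref{prop:conn}.

For (1), we have $\beta^2<2^r$, so we may fix $n$ with $\lambda<2^{nr}$. Apply
Proposition~\ref{prop:conn} over a polynomial ring $T$ in $2s$ variables,
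taking $K=\bQ$ and taking $N$ from Lemma~\ref{lem:IW}. The result is a finite
connected algebra $D$ over a polynomial ring in $m=nr+2s$ variables, with
\[
\beta(D)\le 2^{2s}\lambda+\kappa\binom{2s+2}{s+1}.
\]
As $\kappa$ does not depend on $s$, this is less than $2^m$ when $s$ is large.
Now apply Lemma~\ref{lem:space}.

For (2), fix $n$ with $\lambda^{1/nr}<\beta^{2/r}+\varepsilon$. We construct
finite connected algebras $K_j$ over polynomial rings in $jnr$ variables,
beginning with $K_0=\bQ$. Given $K_j$, let $K_{j+1}$ be the algebra that
Proposition~\ref{prop:conn} produces from $K=K_j$ and the connected complex
$N=F^{\boxtimes jn}$. Since $\beta(N)=\beta^{jn}\le\lambda^j$, we have
\[
\beta(K_{j+1})\le\lambda\,\beta(K_j)+\kappa\lambda^j ,
\]
and so $\beta(K_j)\le(1+\kappa j)\lambda^j$ by induction. For large $j$ this is
at most $(\beta^{2/r}+\varepsilon)^{jnr}$. Lemma~\ref{lem:space} gives the
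required actions, with $m=jnr$.
\end{proof}

\section{An application}\label{sec:app}

Read in the other direction, the main theorem turns a lower bound for spaces
into a criterion for contractibility.

\begin{theorem}\label{thm:app}
Assume that the toral rank conjecture holds, or that Carlsson's conjecture
holds for infinitely many primes. Let $k$ be a field of characteristic zero,
and let $r\ge2$.
\begin{enumerate}
\item Every bounded complex of finitely generated graded free
$k[x_1,\dots,x_r]$-modules with nonzero homology of finite length has total
rank at least $2^{r/2}$.
\item If
\[
0\to C^0\to C^1\to\cdots\to C^\ell\to0
\]
is an exact complex of direct sums of line bundles on $\bP^{r-1}_k$, with fewer
than $2^{r/2}$ summands altogether, then $C^*$ is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=\bQ$, statement (1) follows from Theorem~\ref{thm:main}(1), since the
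action constructed there contradicts both hypotheses.

For general $k$, suppose that $F$ is such a complex of rank $\beta<2^{r/2}$. We
may assume that it is minimal. Some power of each variable acts null
homotopically on $F$. The coefficients of the differential and of these
homotopies lie in a finitely generated $\bQ$-subalgebra of $k$. Reduce modulo a
maximal ideal of this subalgebra. We obtain a minimal complex $F'$ of rank
$\beta$ over $k'[x_1,\dots,x_r]$, for a number field $k'$, and its homology is
again nonzero and of finite length. The $j$th external power of $F'$ over $k'$
may be regarded as a complex over a rational polynomial ring in $jr$ variables.
Its rank is then $[k':\bQ]\beta^j$, which is less than $2^{jr/2}$ for large
$j$. This contradicts the case already proved.

For (2), take the direct sum of the global sections of all twists of $C^*$.
This is a bounded complex of graded free modules of rank less than $2^{r/2}$.
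Its homology has finite length because $C^*$ is exact, and so is zero by (1).
A bounded exact complex of free modules is contractible, and passing back to
sheaves gives a contraction of $C^*$.
\end{proof}

\begin{rk}
Weaker exponential bounds are transmitted as well. Suppose that there are
constants $A>0$ and $c>1$ such that $b(X)\ge Ac^m$ for every free action of
rank $m$. By Theorem~\ref{thm:main}(2), every finite connected complex over
$\bQ[x_1,\dots,x_r]$ then has rank at least $c^{r/2}$. More precisely, let
$\gamma$ and $\tau$ be the infima of $\beta^{1/r}$ over all finite connected
complexes and over all finite connected algebras respectively, with $r\ge1$
arbitrary. The proof of the theorem shows that
\[
\gamma\le\tau\le\gamma^2 .
\]
Thus an exponential lower bound holds for these algebras if and only if one
holds for these complexes. We do not know whether Theorem~\ref{thm:main}(2)
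remains true for complexes with several generators of least weight.
\end{rk}

\end{document}
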